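# A short proof of the Cartesian product theorems for placement delivery arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Cheng, Wan and Caire showed how to turn a placement delivery array for $K$ users into one for $mK$ users with the same memory ratio and the same, or nearly the same, load. We prove both of their product theorems, with their exact parameters, in about a page. The proof rests on two observations. Each block of the product is a stack of disjoint copies of the base array, so only one condition needs checking. A suitable base array is obtained by using the cells of a given array as the new symbols. We also give short proofs of their two other theorems and of a later generalization by the same authors.

## 1. Introduction

### Definitions

Write $[n]=\{1,\dots,n\}$. We consider arrays whose entries are stars $*$ or *symbols*. A *cell* is a position $(r,k)$, and it is *filled* if it holds a symbol. The names of rows, columns and symbols are immaterial.

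A $(K,F,Z,S)$ *placement delivery array* (PDA) is an array $P$ with $K$ columns, $F$ rows, $Z<F$ stars in each column and exactly $S$ distinct symbols, such that:

> **(C)** If two different cells $(r,k)$ and $(r',k')$ hold the same symbol, then $P(r,k')=*$.

Exchanging the two cells gives $P(r',k)=*$ as well, so this is the definition of Yan, Cheng, Tang and Chen [6]. A PDA is *$g$-regular* if each symbol occurs exactly $g$ times.

A PDA gives a coded caching scheme as follows [6]. Each file is split into one packet per row, and user $k$ caches the packets starred in column $k$. For each symbol, the server sends the XOR of the requested packets marked with that symbol. By (C), each user involved knows every summand but its own. The scheme has $K$ users, subpacketization $F$, memory ratio $Z/F$ and load $S/F$.

A row is a *star row* for a symbol if it has a star in every column containing that symbol. Following [1], a PDA satisfies *Condition 1 with parameter $\lambda$* if $\lambda$ divides $F$ and $Z$ and, with $n=F/\lambda$:

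- rows whose indices are congruent modulo $n$ have their stars in the same columns;
- there is a map $\phi$ from the symbols to $[n]$, with all fibres of size $S/n$, such that row $\phi(s)$ is a star row for $s$.

### The theorems

The main results of Wang, Cheng, Wan and Caire are the following.

**Theorem 1** ([1, Theorem 1 and Corollary 1]). *Suppose a $(K,F,Z,S)$ PDA satisfies Condition 1 with parameter $\lambda$, and let $n=F/\lambda$. Then for every $m\ge1$ there is an*
$$(mK,\ \lambda n^m,\ Zn^{m-1},\ Sn^{m-1})$$
*PDA. It is $mg$-regular if the given PDA is $g$-regular.*

**Theorem 2** ([1, Theorem 2]). *Suppose a $g$-regular $(K,F,Z,S)$ PDA, with $g\ge2$, has the same number of stars in every row. Then for every $m\ge1$ there is an $m(g-1)$-regular*
$$(mK,\ (g-1)F^m,\ (g-1)ZF^{m-1},\ gSF^{m-1})$$
*PDA.*

Both resulting schemes serve $mK$ users at memory ratio $Z/F$. Their loads are $S/F$ and $\frac{g}{g-1}\cdot\frac SF$, respectively.

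### Previous work

Coded caching is due to Maddah-Ali and Niesen [5]. Product-shaped placements appear in the partition PDA of [6] and the hypercube placement of [8]. The general product, the star-row condition, and the plan of deducing Theorem 2 from Theorem 1 by giving up one unit of regularity are due to [1]; see also the journal paper [2]. The same authors generalized the regular case of Theorem 1 in [3]. Li, Cheng and Wu [4] use products of different arrays in distributed computing.

The simplest earlier proof of Theorems 1 and 2 that I know is the one in [1], which consists of two explicit constructions and Appendices A, B and F. My comparisons refer to that text. I know [2] only through the accounts in [3, 4], which describe the same approach.

### What is new

The contribution is the proof in Section 2, which uses no outside result. It removes these parts of the earlier argument:

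- the determination and counting of the symbols that occur in the product;
- the separate checks of (C) within a block and of regularity;
- the cyclic rotations used to build the base array for Theorem 2;
- the injection and the two averaging arguments used to analyse that array.

The product array itself is that of [1], up to renaming. Section 5 compares the two proofs step by step.

Sections 3 and 4 are not needed for Theorems 1 and 2. Section 3 reproves the other two theorems of [1] and turns its asymptotic subpacketization estimate into an inequality valid for all $m$. Section 4 shows that the same argument handles unequal factors and the main theorem of [3].

## 2. Proof of Theorems 1 and 2

Call a PDA *anchored over $X$* if its row set is a product $A\times X$, its symbol set is a product $B\times X$, and:

> **(A)** For all $a\in A$, $b\in B$ and $y\in X$, the row $(a,y)$ is a star row for the symbol $(b,y)$.

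**Lemma.** *Let $P$ be a $(K,F,Z,S)$ PDA anchored over $X$, and let $n=|X|$. For every $m\ge1$ there is an $(mK,Fn^{m-1},Zn^{m-1},Sn^{m-1})$ PDA, which is $mg$-regular if $P$ is $g$-regular.*

*Proof.* For $i\in[m]$, define an array $Q_i$ with row set $A\times X^m$ and $K$ columns by applying $P$ in coordinate $i$:
$$
Q_i\big((a,\mathbf x),k\big)=
\begin{cases}
* & \text{if } P((a,x_i),k)=*,\\
(b,\ x_1,\dots,x_{i-1},v,x_{i+1},\dots,x_m) & \text{if } P((a,x_i),k)=(b,v).
\end{cases}
\tag{1}
$$
Fixing the coordinates $x_h$ with $h\ne i$ cuts out a copy of $P$. Thus $Q_i$ is a stack of $n^{m-1}$ copies of $P$, whose symbol sets partition $B\times X^m$. It is therefore a $(K,Fn^{m-1},Zn^{m-1},Sn^{m-1})$ PDA, and it is $g$-regular if $P$ is.

Place these blocks side by side: $Q=[\,Q_1\mid\dots\mid Q_m\,]$. All blocks have the same rows and the same symbols, so $Q$ has the stated parameters. It remains only to check (C) between different blocks.

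Suppose the symbol $(b,\mathbf y)$ occurs in row $(a,\mathbf x)$ of $Q_i$ and in column $k$ of $Q_j$, where $j\ne i$. The first occurrence gives $x_j=y_j$, because $Q_i$ leaves coordinate $j$ alone. The second shows that $(b,y_j)$ occurs in column $k$ of $P$. By (A), $P((a,x_j),k)=*$, that is, $Q_j((a,\mathbf x),k)=*$. ∎

**Proof of Theorem 1.** For $a\in[\lambda]$ and $y\in[n]$, give row $(a-1)n+y$ the name $(a,y)$. Give the $b$-th symbol of $\phi^{-1}(y)$ the name $(b,y)$. By Condition 1, row $(1,y)$ is a star row for $(b,y)$, and row $(a,y)$ has the same stars. So the PDA is anchored over $[n]$, and the Lemma applies. ∎

**Proof of Theorem 2.** Let $P$ be the given PDA and $X$ its row set. Call two different cells *mates* if they hold the same symbol. List the $g-1$ mates of each filled cell in any order. Define an array $P'$ with row set $[g-1]\times X$ by
$$
P'\big((a,x),k\big)=
\begin{cases}
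* & \text{if } P(x,k)=*,\\
\text{the $a$-th mate of the cell }(x,k) & \text{otherwise.}
\end{cases}
\tag{2}
$$
The symbols of $P'$ are thus the $gS$ filled cells of $P$. Say that $((a,x),k)$ lies *above* $(x,k)$. Since being mates is symmetric, a filled cell $c=(y,l)$ occurs as a symbol exactly once above each of its $g-1$ mates, and nowhere else.

By (C), among $c$ and its mates, the row of any one meets the column of any other in a star. For two mates of $c$, this is (C) for $P'$. For $c$ and a mate, it says that every row $(a,y)$ of $P'$ is a star row for $c$.

By hypothesis, every row of $P$ has the same number $d$ of filled cells. Give the $b$-th filled cell of row $y$ the name $(b,y)\in[d]\times X$. Then $P'$ is a $(g-1)$-regular $(K,(g-1)F,(g-1)Z,gS)$ PDA anchored over $X$. Apply the Lemma with $n=F$. ∎

This completes the proof of the main theorems.

**Example.** Let $P$ be the $3\times3$ array with one symbol along the diagonal and stars elsewhere. Call the diagonal cells $1,2,3$ and list mates in increasing order. The layers $a=1$ and $a=2$ of $P'$ are
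$$
\begin{pmatrix}2&*&*\\ *&1&*\\ *&*&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}3&*&*\\ *&3&*\\ *&*&2\end{pmatrix}.
$$
Row $y$ of either layer is a star row for the symbol $y$. Neither diagonal is a rotation of $(1,2,3)$, as it would be in [1].

## 3. The two explicit schemes

**Theorem 3** ([1, Theorem 3]). *Let $g,m\ge1$ and $q=\lceil g^2/2\rceil+g$. There is an $mg$-regular $(mq,\ q^m,\ (q-g)q^{m-1},\ q^m)$ PDA.*

We use the base array of [1, Appendix E]. Describing it by a zigzag sequence replaces the eight cases checked there by the single statement (3) below.

*Proof.* Order $[g]$ as $1,g,2,g-1,\dots$, and let $0=v_0<v_1<\dots<v_g$ be the partial sums. Any two adjacent terms sum to more than $g$, and the last term is $\lfloor g/2\rfloor+1>g/2$. Hence
$$v_g=g(g+1)/2<q,\qquad v_{g-1}<g^2/2\le q-g .$$
For $0\le h\le g$ and $1\le j\le g$, it follows that
$$v_h-v_{j-1}\ \text{ is congruent modulo $q$ to an element of $[g]$}\iff h=j. \tag{3}$$
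Indeed, the difference lies in $[g]$ if $h=j$, in the interval $(g,q)$ if $h>j$, and in $(g-q,0]$ if $h<j$.

Index rows, columns and symbols by $\mathbb Z_q$. Put the symbol $s$ in the cells $(s+v_j,\ s+v_{j-1})$ for $j\in[g]$, and put stars in all remaining cells. The differences $v_j-v_{j-1}$ run through $[g]$, so this fills exactly the cells $(x,k)$ with $x-k\in[g]$, once each. Every column therefore has $q-g$ stars.

By (3), the cell $(s+v_h,\ s+v_{j-1})$ holds a star whenever $h\ne j$. For $h\ge1$ this is (C). For $h=0$ it says that row $s$ is a star row for $s$. So the array is a $g$-regular $(q,q,q-g,q)$ PDA anchored over $\mathbb Z_q$, with $|A|=|B|=1$. Apply the Lemma. ∎

**Theorem 4** (existence from [1, Theorem 4]). *Let $1\le z<q$, $m\ge1$ and $n=\binom qz$. There is an $mz$-regular*
$$\Big(mq,\ \ zn^m,\ \ z\tbinom{q-1}{z-1}n^{m-1},\ \ (z+1)\tbinom q{z+1}n^{m-1}\Big)$$
*PDA, with memory ratio $z/q$ and load $(q-z)/z$. Its subpacketization satisfies*
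$$zn^m\ \le\ 2z\sqrt m\,2^{-m}\binom{mq}{mz}. \tag{4}$$

For the same users and memory, the scheme of [5] is $(mz+1)$-regular and has subpacketization $\binom{mq}{mz}$. So for fixed $z$, inequality (4) gives the ratio $O(\sqrt m\,2^{-m})$ announced in the abstract of [1].

*Proof.* The Maddah-Ali–Niesen array has a row for each $z$-subset $T$ of $[q]$. Its entry in column $k\in[q]$ is a star if $k\in T$, and is the symbol $T\cup\{k\}$ otherwise. If different cells $(T,k)$ and $(T',k')$ hold the same symbol, then $k'\ne k$ and so $k'\in T$, which is (C). The array is thus a $(z+1)$-regular $\big(q,n,\binom{q-1}{z-1},\binom q{z+1}\big)$ PDA with $z$ stars in each row. Apply Theorem 2.

To prove (4), put $\alpha=\binom q{z-1}/n$ and $\beta=\binom q{z+1}/n$. Then
$$\alpha\beta=\frac{z}{z+1}\cdot\frac{q-z}{q-z+1}\ge\frac14 .$$
Writing $\operatorname{CT}$ for the constant term in $u$, we have
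$$
\frac{\binom{mq}{mz}}{n^m}
=\operatorname{CT}\Big(\frac{(1+u)^q}{n\,u^z}\Big)^m
\ge\operatorname{CT}\Big(\frac\alpha u+1+\beta u\Big)^m
\ge\operatorname{CT}\Big(\frac1{2u}+1+\frac u2\Big)^m
=2^{-m}\binom{2m}m .
$$
The first inequality discards nonnegative terms. The second holds because the constant term on its left is a polynomial in $\alpha\beta$ with nonnegative coefficients. Finally, $4^{-m}\binom{2m}m\ge 1/(2\sqrt m)$: there is equality at $m=1$, and the induction step is $\frac{2m+1}{2m+2}\ge\sqrt{\frac m{m+1}}$. ∎

## 4. Two extensions by the same argument

### Unequal factors

Products of different PDAs were proposed as further work in [1]. Products of Maddah-Ali–Niesen factors appear, in a different model, in [4].

**Proposition 5.** *For $i\in[m]$, let $P_i$ be an anchored $(K_i,F_i,Z_i,S_i)$ PDA with rows $A_i\times X_i$ and symbols $B_i\times X_i$. Let $L=\operatorname{lcm}(|A_1|,\dots,|A_m|)$. There is a coded caching scheme with $K_i$ users of memory ratio $Z_i/F_i$ for each $i$, with subpacketization $L\prod_i|X_i|$ and load $\max_i S_i/F_i$.*

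*Proof.* Stack $L/|A_i|$ copies of $P_i$ on disjoint symbol sets, absorbing the copy number into both $A_i$ and $B_i$. This preserves (A), (C), the memory ratio and the load. So we may assume that $A_i=[L]$ and $B_i=[d_i]$, where $d_i/L=S_i/F_i$.

Let $Y=X_1\times\dots\times X_m$, and define $Q_i$ on the rows $[L]\times Y$ by (1), using $P_i$. It is a stack of copies of $P_i$ whose symbol sets partition $[d_i]\times Y$. The last paragraph of the proof of the Lemma applies with $P_j$ in place of $P$. Hence $[\,Q_1\mid\dots\mid Q_m\,]$ satisfies (C). It has $L|Y|$ rows and $(\max_i d_i)|Y|$ symbols, and decoding in the scheme of Section 1 requires only (C). ∎

### Several coordinates at once

**Proposition 6.** *Let $P$ be a $g$-regular $(K,F,Z,S)$ PDA anchored over $X$, let $n=|X|$, and let $1\le t\le m$. There is a $\binom mt g^t$-regular*
$$\Big(\tbinom mtK^t,\ \ F^tn^{m-t},\ \ \big(F^t-(F-Z)^t\big)n^{m-t},\ \ S^tn^{m-t}\Big)$$
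*PDA.*

Under Condition 1, with $n=F/\lambda$, this is [3, Theorem 1].

*Proof.* We use the tensor power $P^{\otimes t}$, as in [7]. Its rows, columns and symbols are $t$-tuples of those of $P$. Entries are computed coordinatewise, and an entry is a star if any coordinate gives a star. Two different cells with the same symbol differ in some coordinate, and (C) for $P$ in that coordinate gives (C) for $P^{\otimes t}$. So $P^{\otimes t}$ is a $g^t$-regular $(K^t,F^t,F^t-(F-Z)^t,S^t)$ PDA with rows $A^t\times X^t$ and symbols $B^t\times X^t$.

For each $t$-subset $I$ of $[m]$, define $Q_I$ on the rows $A^t\times X^m$ as in (1), applying $P^{\otimes t}$ in the coordinates of $I$, taken in increasing order. It is a stack of $n^{m-t}$ copies of $P^{\otimes t}$ whose symbol sets partition $B^t\times X^m$. Placing all the $Q_I$ side by side gives the stated parameters.

Suppose $(\mathbf b,\mathbf y)$ occurs in row $(\mathbf a,\mathbf x)$ of $Q_I$ and in column $\mathbf k$ of $Q_J$, where $J\ne I$. Choose $j\in J\setminus I$, say the $h$-th element of $J$. Then $x_j=y_j$, and $(b_h,y_j)$ occurs in column $k_h$ of $P$. By (A), $P((a_h,x_j),k_h)=*$, so $Q_J((\mathbf a,\mathbf x),\mathbf k)=*$. ∎

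## 5. Comparison with the original proof

In [1], a symbol of the product is a vector of $m$ base symbols, and one must work out which vectors occur. Our symbol $(b,\mathbf y)$ corresponds to the vector whose $h$-th entry is the $b$-th element of $\phi^{-1}(y_h)$. The rotated array of [1] is, up to renaming, the special case of (2) in which mates are listed in cyclic order.

| Step in [1] | In this paper |
|---|---|
| Show that each vector occurs in every block, then count the vectors (Appendix A) | Every block has symbol set $B\times X^m$ by construction |
| Count stars and check (C) within a block (Appendix A); prove regularity (Appendix B) | A block is a stack of disjoint copies of $P$ |
| Check (C) between blocks (Appendix A) | Kept, as the last paragraph of the Lemma's proof |
| Define rotations, locate each new symbol, and average to get regularity (Section III-B, Appendix F) | Being mates is symmetric |
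| Check (C), then find and verify star rows, by modular index calculations (Appendix F) | One use of (C), since a cell's own row is its star row |
| Balance the star rows by an injection and a second averaging argument (Appendix F) | This is the hypothesis that all rows have equally many filled cells |

Propositions 1 and 2 of [1] verify Condition 1 for two previously known families of arrays. None of the four theorems depends on them, and they are not revisited here.
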